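# STRONG CONSISTENCY OF SPECTRAL VARIANCE AND BATCH MEANS ESTIMATORS UNDER SHARP CONDITIONS

Claude

*Autonomous unpublished manuscript*

Sequential stopping rules for Markov chain Monte Carlo require an estimator of the asymptotic variance that converges almost surely. For a geometrically ergodic chain and a square-integrable function, we give a necessary and sufficient condition for strong consistency of the spectral variance estimator. The lag window need only be bounded and flat near the origin. For the usual windows, and for batch means and overlapping batch means, we prove strong consistency under the standard sufficient conditions for the central limit theorem. The batch size may be any regularly growing sequence of order $o(n/\log\log n)$, and this range is optimal. For reversible chains and square-integrable functions the central limit theorem itself suffices. Examples show that without reversibility it does not.

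**1. Introduction.** Let $X=\{X_1,X_2,\dots\}$ be a Harris ergodic Markov chain on a Polish space $\mathsf X$, with kernel $P$ and invariant distribution $\pi$, and let $g$ be $\pi$-integrable. Markov chain Monte Carlo (MCMC) estimates $E_\pi g$ by $\bar g_n=n^{-1}\sum_{t\le n}g(X_t)$. The error is usually assessed through a central limit theorem (CLT),

$$\sqrt n(\bar g_n-E_\pi g)\xrightarrow{d}\mathrm N(0,\sigma_g^2),\qquad 0\le\sigma_g^2<\infty. \tag{1}$$

The theory of fixed-width stopping rules (Glynn and Whitt [13]) asks for an estimator of $\sigma_g^2$ that is strongly consistent. The common choices are spectral variance (SV), batch means (BM) and overlapping batch means (OBM) estimators, each governed by a truncation point or batch size $b_n$.

Most proofs of strong consistency follow Damerdji [9] in using a strong invariance principle. Jones et al. [18] treated BM in this way. Flegal and Jones [12] treated SV and OBM for geometrically ergodic chains with a one-step minorization. Their main theorem needs more than $4+\delta$ moments and excludes discontinuous windows. For the standard windows and $b_n=\lfloor n^\nu\rfloor$ it needs $2/(4+\delta)<\nu<1/2$. Vats, Flegal and Jones [28, 29] allowed polynomial ergodicity and vector-valued $g$. Banerjee and Vats [2] and Pengel and Bierkens [25] sharpened the approximation rates; for BM, [2] covers $\nu>\max\{2/(2+\delta),1/2\}$ given more than $2+\delta$ moments. In this approach $b_n$ must exceed the square of the approximation error, so small batches cost extra moments.

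The closest earlier work is that of Atchadé [1], who used martingale approximation. Under a geometric drift condition he obtained strong consistency of SV estimators with slightly more than two moments, for sufficiently smooth windows and suitable $b_n=O(n^{1/2})$. Moulines, Naumov and Samsonov [23] used a related decomposition to bound the error of OBM for bounded $g$ and uniformly ergodic chains. For time series, see de Jong [10] and Berkes et al. [5].

All of these results assume more than the CLT requires. It is natural to ask whether (1) alone gives strong consistency, and for which $b_n$. For reversible chains and square-integrable $g$ we show that it does. In general it does not, even under geometric ergodicity, and there we find the exact condition that replaces it. We also show that $n/\log\log n$ is the threshold for $b_n$.

The main tool is an almost sure bound on squared block sums of a stationary martingale with only two moments (Lemma 2). It lets us reduce to bounded martingales, as Cuny [8] did for the law of the iterated logarithm. Its proof uses a decomposition of Calderón–Zygmund type, in the spirit of the oscillation inequalities of Jones, Kaufman, Rosenblatt and Wierdl [19]. For reversible chains we use the forward–backward martingale decomposition (see Wu [30]).

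Section 2 concerns SV estimators and Section 3 concerns BM and OBM. Section 4 contains the counterexamples. Proofs are in the appendices.

**2. Spectral estimation.** Put $Y_t=g(X_t)-E_\pi g$, $S_n=\sum_{t\le n}Y_t$ and $\bar Y_n=S_n/n$. The SV estimator is

$$\hat\sigma_S^2=\sum_{|s|<b_n}w_n(s)\gamma_n(s),\qquad \gamma_n(s)=\frac1n\sum_{t=1}^{n-|s|}(Y_t-\bar Y_n)(Y_{t+|s|}-\bar Y_n).$$

Throughout, $K\ge1$ is an arbitrary fixed constant.

ASSUMPTION 1. The window $w_n$ is even, $w_n(0)=1$, $|w_n|\le K$, and $w_n(s)=0$ for $|s|\ge b_n$.

Every Harris ergodic chain satisfies $P^m(x,\cdot)\ge\varepsilon Q(\cdot)$ for $x\in\mathsf C$, for some $m\ge1$, $\varepsilon>0$, probability measure $Q$ and set $\mathsf C$ with $\pi(\mathsf C)>0$. When $X_1\sim Q$, splitting cuts the path into *tours* that form a stationary, one-dependent sequence. The length $\tau$ of the first tour has finite mean $\mu$, and $E_QS_\tau=0$ (Meyn and Tweedie [22], Section 17.3). Our criterion is

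$$E_Q\Big[\max_{t\le\tau}S_t^2\Big]<\infty. \tag{M}$$

Conditions of this kind also occur in functional limit theorems; see Glynn and Whitt [14] and Chen [7]. We can now state the main result.

THEOREM 1. *Let $X$ be geometrically ergodic and $E_\pi g^2<\infty$. Suppose that Assumption 1 holds, that $b_n=O(n(\log n)^{-10})$ and that*

$$\sum_{1\le s\le(\log n)^2}|1-w_n(s)|\to0. \tag{2}$$

*Then, for any initial distribution:*

(a) *if* (M) *holds, then* (1) *holds and $\hat\sigma_S^2\to\sigma_g^2$ with probability 1;*

(b) *if* (M) *fails, then $\limsup_n\hat\sigma_S^2=\infty$ with probability 1.*

PROOF. See Appendix B.2. □

REMARK 1. In this setting (M) holds if $E_\pi[g^2\log^+|g|]<\infty$, and it always holds if $X$ is reversible or uniformly ergodic. This follows from part (b) and Corollary 1 below. Section 4.1 shows that the logarithm cannot be replaced by a smaller power of itself.

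REMARK 2. Theorem 1 contains Theorem 1 of [12]. Write $\Delta_2w(k)=w(k-1)-2w(k)+w(k+1)$. Then

$$|1-w_n(s)|\le |s|\sum_{k\ge1}|\Delta_2w_n(k)|, \tag{3}$$

so condition (d) of [12] implies (2). Their condition (b) and Assumption 2 give $b_n=O(n^{1-\epsilon})$ for some $\epsilon>0$. Their conditions (a), (c) and (e), the one-step minorization and the fourth moment are not needed.

REMARK 3. Suppose $w_n(s)=w(|s|/b_n)$, where $w$ is bounded and $w(x)=1+O(x)$ near zero. Then (2) holds whenever $b_n/(\log n)^4\to\infty$, so every $b_n=\lfloor n^\nu\rfloor$ with $0<\nu<1$ is allowed. This includes simple truncation and the scale-parameter modified Bartlett window, which are excluded in [12] and [28].

2.1. *Beyond geometric ergodicity.* For the most commonly used windows we can weaken the assumptions on the chain and reach the optimal range of $b_n$.

ASSUMPTION 2. The integers $b_n$ are nondecreasing, $b_n\to\infty$, $b_{2n}\le Kb_n$, and $b_nn^{-1}\log\log n\to0$.

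ASSUMPTION 3. $b_n\sum_{k\ge1}|\Delta_2w_n(k)|\le K$.

Assumption 3 holds for $w_n(s)=w(|s|/b_n)$ if $w$ is Lipschitz on $[0,\infty)$, vanishes on $[1,\infty)$ and has a derivative of bounded variation. The Bartlett window $w(x)=(1-x)_+$ and the Tukey–Hanning, Parzen and flat-top windows all qualify.

Let $\alpha(k)$ be the strong mixing coefficients of the stationary chain, and let $\varphi(u)=\inf\{x\ge0:\pi(|g-E_\pi g|>x)\le u\}$. Consider four conditions.

(A) Condition (M) holds, and $\sum_n\Pr_Q(\tau>\theta b_n)<\infty$ for some $\theta>0$.

(B) $E_\pi g^2<\infty$ and $\sum_k\int_0^{\alpha(k)}\varphi(u)^2\,du<\infty$.

(C) $X$ is reversible, $E_\pi g^2<\infty$, and the spectral measure $\rho$ of $g-E_\pi g$ satisfies $\int(1-\lambda)^{-1}\rho(d\lambda)<\infty$.

(D) $g-E_\pi g=u-Pu$ for some $u\in L^2(\pi)$.

THEOREM 2. *Let $X$ be Harris ergodic. Suppose that Assumptions 1–3 and one of* (A)–(D) *hold. Then* (1) *holds and, for any initial distribution, $\hat\sigma_S^2\to\sigma_g^2$ with probability 1.*

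PROOF. See Appendix B.1. □

REMARK 4. Condition (B) is the CLT condition of Doukhan, Massart and Rio [11], and (C) is that of Kipnis and Varadhan [20]. Brown, Rosenthal and Zhou [6] have shown that, for a reversible ergodic chain with $E_\pi g^2<\infty$, (1) implies (C). For such chains Theorem 2 therefore needs nothing beyond the CLT.

When tours are short compared with $b_n$, condition (M) is also necessary.

THEOREM 3. *Let $X$ be Harris ergodic and let Assumption 2 hold. Suppose that $E_Q\tau^2<\infty$ and that $\sum_n\Pr_Q(\tau>\theta b_n)<\infty$ for every $\theta>0$. If* (M) *fails, then the Bartlett estimator satisfies $\limsup_n\hat\sigma_S^2=\infty$ with probability 1, for any initial distribution.*

PROOF. See Appendix C.1. □

In particular, if $E_Q\tau^2<\infty$ and $b_n=\lfloor n^{1/2}\rfloor$, the Bartlett estimator is strongly consistent if and only if (M) holds.

**3. Batch means.** Write $b=b_n$, $a=\lfloor n/b\rfloor$ and $\bar Y_i(b)=(S_{i+b}-S_i)/b$. The two estimators are

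$$\hat\sigma^2_{\rm BM}=\frac b{a-1}\sum_{k=0}^{a-1}(\bar Y_{kb}(b)-\bar Y_n)^2,\qquad \hat\sigma^2_{\rm OBM}=\frac{nb}{(n-b)(n-b+1)}\sum_{i=0}^{n-b}(\bar Y_i(b)-\bar Y_n)^2.$$

THEOREM 4. *Let $X$ be Harris ergodic. Suppose that Assumption 2 and one of* (A)–(D) *hold. Then, for any initial distribution, $\hat\sigma^2_{\rm BM}\to\sigma_g^2$ and $\hat\sigma^2_{\rm OBM}\to\sigma_g^2$ with probability 1.*

PROOF. See Appendix B.1. □

COROLLARY 1. *Let $b_n=\lfloor n^\nu\rfloor$ with any $0<\nu<1$. The BM and OBM estimators, and the SV estimators satisfying Assumptions 1 and 3, are strongly consistent in each of the following cases:*

(i) *$X$ is geometrically ergodic and $E_\pi[g^2\log^+|g|]<\infty$;*

(ii) *$\|P^k(x,\cdot)-\pi\|\le V(x)k^{-\xi}$ with $E_\pi V<\infty$, and either $E_\pi|g|^{2+\delta}<\infty$ with $\xi>1+2/\delta$, or $g$ is bounded with $\xi>1$;*

(iii) *$E_\pi g^2<\infty$, and $X$ is either uniformly ergodic, or reversible and geometrically ergodic.*

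PROOF. Cases (i) and (ii) imply (B); see [11] and Jones [17]. In case (iii), $P$ has spectral radius less than one on the mean-zero functions in $L^2(\pi)$ (see [17] and Roberts and Rosenthal [26]), which gives (D). □

REMARK 5. The proofs of Theorems 2 and 4 give convergence uniformly over batch sizes in $[b_n/K,Kb_n]$. Plug-in choices such as $\lfloor\hat c_nn^{1/3}\rfloor$ are therefore covered if $\hat c_n$ almost surely stays bounded away from zero and infinity.

3.1. *The largest batch size.* The growth condition in Assumption 2 cannot be relaxed, even for independent sampling.

THEOREM 5. *Let the $Y_t$ be i.i.d. $\mathrm N(0,1)$. Let $b_n$ be nondecreasing, with $b_n\to\infty$, $b_n=o(n)$ and $k/b_k\le Kn/b_n$ for $k\le n$. Let $\hat\sigma_n^2$ be the BM estimator, the OBM estimator, or an SV estimator satisfying Assumptions 1 and 3. Then $\hat\sigma_n^2\to1$ with probability 1 if and only if $b_nn^{-1}\log\log n\to0$.*

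PROOF. See Appendix C.2. □

**4. Examples.** Both examples use cancelling excursions, in the style of Häggström [15]. Let $\Lambda$ be a nonnegative integer-valued random variable with $\Pr(\Lambda=0)>0$ and $E\Lambda<\infty$. The states are $(l,e,i)$, where $l$ is a possible value of $\Lambda$, $e=\pm1$ and $1\le i\le2l+1$. The chain increases $i$ by one at each step. From $i=2l+1$ it jumps to $(\Lambda,e',1)$, with a fresh copy of $\Lambda$ and an independent fair sign $e'$. Set

$$g(l,e,i)=\begin{cases}a_l,&i\le l,\\-a_l,&l<i\le2l,\\ e,&i=2l+1,\end{cases}$$

where $a_l\ge0$ and $E[\Lambda a_\Lambda]<\infty$. This chain is Harris ergodic, its tours are i.i.d. with length $2\Lambda+1$, and $E_\pi g=0$.

Each tour sums to a fair sign, so (1) holds with $\sigma_g^2=1/\mu$. The largest squared partial sum in a tour is $\max\{1,\Lambda^2a_\Lambda^2\}$. Hence the functional CLT holds if $x\Pr(\Lambda^2a_\Lambda^2>x)\to0$, whereas (M) holds if and only if $E[\Lambda^2a_\Lambda^2]<\infty$.

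4.1. *A geometrically ergodic chain.* Take $\Pr(\Lambda=l)=2^{-l-1}$, and $a_l^2=2^ll^{-3}$ for $l\ge1$. Tour lengths have an exponential moment, so the chain is geometrically ergodic. For every $0\le\gamma<1$ we have $E_\pi[g^2(\log^+|g|)^\gamma]<\infty$, because $\sum l^{\gamma-2}<\infty$. Since $\Lambda^2a_\Lambda^2=2^\Lambda/\Lambda$ when $\Lambda\ge1$, the functional CLT holds but (M) fails. Thus every estimator covered by Theorem 1 is almost surely unbounded.

4.2. *A bounded function.* Take $a_l=1$ and $b_n=\lfloor n^{1/2}\rfloor$. If $E\Lambda^2<\infty$, then (A) holds and the BM, OBM and Bartlett estimators are strongly consistent.

If $E\Lambda^2=\infty$, the successive copies $\Lambda_k$ satisfy $\limsup\Lambda_k/\sqrt k=\infty$ almost surely. At the end $n\sim\mu k$ of tour $k$, its run of ones contains at least $\Lambda_k/b_n-2$ batches and $\Lambda_k-b_n$ overlapping batches. Since $\bar Y_n\to0$, each of the three estimators is at least $(1+o(1))(\Lambda_k/b_n-2)$, and so is unbounded. The functional CLT can still hold, for instance when $\Pr(\Lambda>l)\sim(l^2\log l)^{-1}$.

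4.3. *Summary.* Under the usual conditions used to verify a CLT, the standard estimators are strongly consistent with no further moment or mixing assumption. Two questions are not settled here. Discontinuous windows are treated only for geometrically ergodic chains and $b_n=O(n(\log n)^{-10})$. For nonreversible chains whose tours are long compared with $b_n$, we give sufficient conditions but no exact criterion.

## APPENDIX A: MARTINGALES

Below, $C$ is a constant that may change from line to line, intervals are intervals of integers, and $N=2^j$. Order symbols for random quantities hold with probability 1. We abbreviate martingale difference sequence to MDS.

LEMMA 1 (Bercu and Touati [4]). *Let $d_t$, $t\ge1$, be a square-integrable MDS for $(\mathcal F_t)$. Put $M_k=\sum_{t\le k}d_t$ and $V_k=\sum_{t\le k}(d_t^2+E[d_t^2\mid\mathcal F_{t-1}])$. For $x,v>0$,*

$$\Pr(|M_k|\ge x\text{ and }V_k\le v\text{ for some }k\mid\mathcal F_0)\le2e^{-x^2/(2v)}.$$

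PROOF. Since $e^{z-z^2/2}\le1+z+z^2/2$, the process $\exp(\lambda M_k-\lambda^2V_k/2)$ is a supermartingale. Apply the maximal inequality with $\lambda=\pm x/v$. □

Fix powers of two $c=c_j$ with $c_j\to\infty$ and $2^{-j}c_j\log j\to0$. Let $\mathcal I_j$ be the partition of $(-N,N]$ into $2N/c$ *blocks* of length $c$. For a sequence $y=(y_t)_{t\in\mathbb Z}$, write $y(J)=\sum_{t\in J}y_t$, and let $y^*(I)$ be the maximum of $|y(J)|$ over intervals $J\subset I$. Define the seminorms

$$\|y\|_j=\Big(\frac1N\sum_{I\in\mathcal I_j}y^*(I)^2\Big)^{1/2},\qquad\|y\|_*=\limsup_{j\to\infty}\|y\|_j.$$

Both are unchanged by the time reversal $t\mapsto1-t$.

LEMMA 2. *If $D$ is a stationary ergodic MDS with $ED_0^2<\infty$, then $\|D\|_*\le44(ED_0^2)^{1/2}$ with probability 1.*

PROOF. Assume $ED_0^2=1$, and write $E_t$ for conditional expectation given $(D_u)_{u\le t}$. At scale $j$, set

$$d_t=D_t\mathbf 1\{D_t^2\le N\}-E_{t-1}[D_t\mathbf 1\{D_t^2\le N\}].$$

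Since $\|y\|_j\le N^{-1/2}\sum_{-N<t\le N}|y_t|$,

$$\sum_jE\|D-d\|_j\le4\sum_j2^{j/2}E[|D_0|\mathbf 1\{D_0^2>2^j\}]<\infty.$$

It therefore suffices to bound $\|d\|_j$.

Let $v_t=2D_t^2+3E_{t-1}D_t^2$. Then $d_t^2+E_{t-1}d_t^2\le v_t$ and $Ev_t=5$, so $N^{-1}\sum_{-N<t\le N}v_t\to10$. Define

$$R_t=\sup_{s\le t}\sum_{u=s+1}^t(v_u-6).$$

The two-sided partial sums of $v_u-6$ equal $-t+o(|t|)$. Hence $R_t$ is finite and stationary, and $\max_{|t|\le N}R_t=o(N)$.

For $t$ in a block $I$, put $W_t=\sum_{u\in I,\,u\le t}v_u$ and $W_t^-=W_t-v_t$. Write $d=d'+d''+d'''$, where the three terms are $d_t$ multiplied by the indicators of

$$\{W_t\le12c\},\qquad\{W_t^-\le12c<W_t\},\qquad\{W_t^->12c\}.$$

We bound them in turn.

1. Conditionally on the past before $I$, Lemma 1 gives $\Pr(d'^*(I)^2>x)\le2e^{-x/(96c)}$. Thus $\exp\{d'^*(I)^2/(192c)\}$ has conditional mean at most 3. By successive conditioning,
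$$\Pr(\|d'\|_j^2>768)\le3^{2N/c}e^{-4N/c}\le e^{-N/c}.$$
This is summable in $j$, so $\limsup\|d'\|_j^2\le768$.

2. Each block contains at most one nonzero $d''_t$. Hence $\limsup\|d''\|_j^2\le10$.

3. For large $j$, $d'''$ agrees on $(-N,N]$ with the MDS
$$f_t=d_t\mathbf 1\{W_t^->12c,\ R_{t-1}\le N\}.$$
If $W_t^->12c$, then $R_{t-1}\ge W_t^--6c\ge W_t^-/2$. So $q_I=\sum_{t\in I}f_t^2$ satisfies
$$q_I^2\le\sum_{t\in I}d_t^4+2\sum_{t\in I}f_t^2W_t^-\le\sum_{t\in I}\big(d_t^4+4v_tR_{t-1}\mathbf 1\{R_{t-1}\le N\}\big).$$
Now $Ed_t^4\le16E[D_0^4\mathbf 1\{D_0^2\le N\}]$, and $\sum_j2^{-j}x\mathbf 1\{x\le2^j\}\le2$ for every $x\ge0$. Applying the latter with $x=D_0^2$ and with $x=R_{t-1}$ gives
$$\sum_jN^{-2}\sum_{I\in\mathcal I_j}Eq_I^2<\infty. \tag{4}$$
By Doob's inequality, $f^*(I)^2-16q_I$ has nonpositive conditional mean given the past before $I$. By Burkholder's inequality, its second moment is at most $CEq_I^2$. Subtract the conditional means and apply Chebyshev's inequality to the resulting martingale. With (4) and the Borel–Cantelli lemma, this shows that eventually
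$$\sum_If^*(I)^2\le16\sum_Iq_I+N.$$
Hence $\limsup\|d'''\|_j^2\le161$.

Finally, $\sqrt{768}+\sqrt{10}+\sqrt{161}<44$. □

LEMMA 3. *Let $D$ be a bounded stationary ergodic MDS with $ED_0^2=\sigma^2$, and fix $K'<\infty$. Put $J_i=(p+(i-1)k,\,p+ik]$. Then*

$$\sum_{i=1}^rD(J_i)^2=rk\sigma^2+o(N),$$

*uniformly over integers $p\ge0$, $r\ge1$ and $1\le k\le K'c_j$ with $p+rk\le N$.*

PROOF. By the ergodic theorem, $\sum_{t\in J}D_t^2=|J|\sigma^2+o(N)$ uniformly over intervals $J\subset(0,N]$. The variables $\chi_i=D(J_i)^2-\sum_{t\in J_i}D_t^2$ form an MDS. By Lemma 1 their conditional tails are at most $Ce^{-x/(Ck)}$. Their conditional moment generating functions are thus at most $e^{C\lambda^2k^2}$ for $|\lambda|\le1/(Ck)$. So for each $\epsilon>0$ there is $\delta>0$ such that

$$\Pr\Big(\Big|\sum_{i\le r}\chi_i\Big|>\epsilon N\Big)\le2e^{-\delta N/k}. \tag{5}$$

For $k\le N/j^2$, a union bound over at most $N^3$ triples $(p,r,k)$ suffices.

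For $k>N/j^2$ we have $r\le j^2$. Round $p$ and $k$ down to multiples of $h=\lceil N/j^6\rceil$. There are $O(j^{14})$ rounded triples, and $N/c_j\gg\log j$, so (5) proves the claim for them.

Rounding moves each endpoint by at most $2j^2h$. By Lemma 1 and a union bound, $|D(J)|=O((j^3h)^{1/2})$ uniformly over intervals $J\subset(0,N]$ of at most that length. The Euclidean norm of $(D(J_i))_{i\le r}$ therefore changes by $O((j^5h)^{1/2})=o(N^{1/2})$, while $rk$ changes by $o(N)$. □

## APPENDIX B: STRONG CONSISTENCY PROOFS

Each of our estimators, with batch size $b=o(n)$, has the form

$$\frac1n\sum_{s,t\le n}a_{st}(Y_s-\bar Y_n)(Y_t-\bar Y_n),\qquad|a_{st}|\le C,\qquad a_{st}=0\text{ for }|s-t|\ge b. \tag{6}$$

On the almost sure event that $\sum_{t\le k}|Y_t|=O(k)$, altering one fixed $Y_s$ changes (6) by $O(b/n)$. Our almost sure assertions therefore concern tail events. Since $\lambda P^k\to\pi$ in total variation for every $\lambda$, a tail event has the same probability under all initial distributions. We may thus choose the initial distribution freely.

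**B.1. Proofs of Theorems 2 and 4.** Take the chain to be two-sided and stationary, and let $c_j$ be the largest power of two not exceeding $b_{2^j}$. Both theorems follow from the next two lemmas.

LEMMA 4. *Let $D$ be a square-integrable stationary ergodic MDS with $\|Y-D\|_*=0$ almost surely. Under Assumption 2, the BM and OBM estimators, and the SV estimators satisfying Assumptions 1 and 3, converge to $ED_0^2$ with probability 1. The convergence is uniform over $b\in[b_n/K,Kb_n]$.*

PROOF. Let $N/2<n\le N$, so that $b\asymp c_j$. Each estimator equals $\Phi(Y-\bar Y_n)$, where

$$\Phi(y)=\sum_J\kappa_J\,y(J\cap[1,n])^2 \tag{7}$$

and $J$ ranges over intervals of length at most $b$. The weights are as follows.

- For BM, $\kappa_J=1/\{b(a-1)\}$ on the batches.
- For OBM, $\kappa_J=n/\{b(n-b)(n-b+1)\}$ on the overlapping batches.
- For SV, $\kappa_J=\Delta_2w_n(|J|)/n$ on all intervals $J\subset\mathbb Z$. This follows from the identity $w_n(s)=\sum_{k\ge1}(k-|s|)_+\Delta_2w_n(k)$.

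In each case an interval $J$ meets at most $C$ blocks, and $\sum_{J\cap I\ne\emptyset}|\kappa_J|\le C/N$ for each block $I$. Hence $\sum_J|\kappa_J|\,y(J\cap[1,n])^2\le C\|y\|_j^2$. By the Cauchy–Schwarz inequality,

$$|\Phi(y)-\Phi(y')|\le C\|y-y'\|_j(\|y\|_j+\|y'\|_j). \tag{8}$$

The same inequality controls centering, since

$$\|\bar y_n\mathbf 1_{[1,n]}\|_j^2\le c_j\bar y_n^2\le4\|y\|_j^2. \tag{9}$$

First let $D'$ be a bounded stationary ergodic MDS with variance $\sigma'^2$. Lemma 1 gives $\bar D_n'^2=O(N^{-1}\log j)$, so $c_j\bar D_n'^2\to0$. By (8), (9) and Lemma 2, centering $D'$ has no effect in the limit.

For BM, Lemma 3 gives $\Phi(D')\to\sigma'^2$ directly. For the other estimators, split the intervals of length $k\le b$ into $k$ residue classes. Each class has at most two intervals that are cut by the ends of $[1,n]$. Lemma 3 with $r=1$ shows that these contribute $o(N)$. Thus, uniformly in $k$ and with or without the cut intervals,

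$$\sum_{|J|=k}D'(J\cap[1,n])^2=k\{n\sigma'^2+o(N)\}.$$

This gives $\Phi(D')\to\sigma'^2$ for OBM. It does so for SV because $\sum k\Delta_2w_n(k)=1$ and $\sum k|\Delta_2w_n(k)|\le K$.

Now take $D'_t=D_t\mathbf 1\{|D_t|\le L\}-E_{t-1}[D_t\mathbf 1\{|D_t|\le L\}]$. By (8) and (9), all limit points of $\Phi(Y-\bar Y_n)$ lie within $C\|Y-D'\|_*(\|Y\|_*+\|D'\|_*)$ of $\sigma'^2$. By Lemma 2, $\|Y\|_*$ and $\|D'\|_*$ are bounded uniformly in $L$, and

$$\|Y-D'\|_*=\|D-D'\|_*\le44\{E(D_0-D_0')^2\}^{1/2}.$$

Let $L\to\infty$. □

LEMMA 5. *Under any of* (A)–(D), *possibly on a larger probability space, there is a square-integrable stationary ergodic MDS $D$ with $\|Y-D\|_*=0$ almost surely. Moreover,* (1) *holds with $\sigma_g^2=ED_0^2$.*

PROOF. Write $\nabla h_t=h_t-h_{t-1}$. If $h$ is stationary, ergodic and square-integrable, then for every $L$,

$$\|\nabla h\|_j^2\le\frac{8L^2}{c_j}+\frac8N\sum_{|t|\le N}h_t^2\mathbf 1\{|h_t|>L\}.$$

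Letting $j\to\infty$ and then $L\to\infty$ gives

$$\|\nabla h\|_*=0. \tag{10}$$

Also, if $Y-D=\nabla h$ for any stationary $h$, the martingale CLT gives (1) with $\sigma_g^2=ED_0^2$.

*Condition* (D). Take $D_t=u(X_t)-Pu(X_{t-1})$ and $h_t=-Pu(X_t)$.

*Condition* (C). Let $f=g-E_\pi g$. Let $f_\epsilon$ be its spectral projection onto $[-1,1-\epsilon]$, and let $u_\epsilon\in L^2(\pi)$ be the solution of $u_\epsilon-Pu_\epsilon=f_\epsilon$ in the same spectral subspace. Put $G_\epsilon(x,y)=u_\epsilon(y)-Pu_\epsilon(x)$.

By the spectral theorem, $G_\epsilon$ converges as $\epsilon\to0$ in $L^2(\pi(dx)P(x,dy))$ to a limit $G$ with

$$\|G\|_2^2=\int\frac{1+\lambda}{1-\lambda}\,\rho(d\lambda).$$

By [20], (1) holds with this variance. Put $D_t=G(X_{t-1},X_t)$.

We have $G_\epsilon(x,y)+G_\epsilon(y,x)=f_\epsilon(x)+f_\epsilon(y)$, and by reversibility this identity passes to the limit. With $r=f-f_\epsilon$ and $G'=G-G_\epsilon$, it follows that

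$$2r(X_t)=G'(X_{t-1},X_t)+G'(X_t,X_{t-1})+\{r(X_t)-r(X_{t-1})\}.$$

The first term on the right is an MDS, and the second is an MDS in reversed time. Lemma 2 and (10) give $\|r(X)\|_*\le44\|G'\|_2$. Combining this with case (D) for $f_\epsilon$ gives $\|Y-D\|_*\le88\|G'\|_2$, which tends to zero with $\epsilon$.

*Conditions* (A) *and* (B). We first show that (B) implies

$$E_Q\Big(\sum_{t\le\tau}|Y_t|\Big)^2<\infty. \tag{11}$$

We use two known facts. A function satisfying (B) satisfies the CLT [11]. If a square-integrable function satisfies the CLT, then its centered sum over a tour is square-integrable (Bednorz, Łatuszyński and Latała [3]; see also [7], Chapter II).

We may assume that $g$ is not almost everywhere constant. Then (B) gives $\sum\alpha(k)<\infty$, so it also holds for bounded functions and for $|g-E_\pi g|$. Apply the two facts to $\mathbf 1_{\mathsf C}$ and the chain with kernel $P^m$. Its number of visits to $\mathsf C$ in a tour is geometric, and the centering term is $\pi(\mathsf C)\tau/m$. Hence $E_Q\tau^2<\infty$. Applying the two facts to $|g-E_\pi g|$ now gives (11).

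Extend the tours to a two-sided stationary sequence indexed by $k\in\mathbb Z$, with expectation $E^0$. Let $\mathcal G_k$ be generated by the tours up to $k$, and let $\xi_k$ be the sum of $Y$ over tour $k$. Put

$$\zeta_k=E^0[\xi_{k+1}\mid\mathcal G_k],\qquad\eta_k=\xi_k+\zeta_k-\zeta_{k-1}.$$

These are square-integrable, and one-dependence gives $E^0[\eta_k\mid\mathcal G_{k-1}]=0$.

Reweight the law by the length of tour 0 divided by $\mu$, and place time 0 uniformly in that tour. This is Palm inversion (Thorisson [27], Chapter 8). It yields a stationary ergodic process whose $X$-component is the stationary chain. Let $T_k$ be the set of times in tour $k$. For $t\in T_k$ define

$$D_t=\eta_k\mathbf 1\{t=\min T_k\},\qquad h_t=-\zeta_k-\sum_{u\in T_k,\,u>t}Y_u.$$

Then $Y-D=\nabla h$ and $ED_0^2=E^0\eta_0^2/\mu$. The weight is $\mathcal G_0$-measurable, so $D_1$ has mean zero given $\mathcal G_0$ and the position of the origin. Thus $D$ is an MDS, and it remains to show that $\|\nabla h\|_*=0$.

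Under (A), let $\Gamma_k$ be $|\zeta_k|$ plus twice the largest absolute partial sum in tour $k$. Under (B), let $\Gamma_k=|\zeta_k|+\sum_{u\in T_k}|Y_u|$. In both cases $|h_t|\le\Gamma_k$ on $T_k$ and $E^0\Gamma_0^2<\infty$.

Let $h'_t=h_t\mathbf 1\{\Gamma_k>L\}$ for $t\in T_k$. Then $|h-h'|\le L$, so $\|\nabla(h-h')\|_*=0$. We claim that, for large $j$,

$$\sum_{I\in\mathcal I_j}(\nabla h')^*(I)^2\le C\sum_{|k|\le N}\Gamma_k^2\mathbf 1\{\Gamma_k>L\}. \tag{12}$$

Let $\bar I$ be $I$ with the preceding time added. Then $(\nabla h')^*(I)$ is the maximum of $|h'_t-h'_s|$ over $s,t\in\bar I$.

Under (A), the Borel–Cantelli lemma shows that eventually all tours with $|k|\le N$ have length at most $Cc_j$. Each therefore meets at most $C$ of the sets $\bar I$, which proves (12).

Under (B) there are two cases. If $s$ and $t$ lie in different tours, both tours have an endpoint in $\bar I$, and a given tour has an endpoint in at most four such sets. If $s,t\in T_k$, then

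$$|h'_t-h'_s|\le\mathbf 1\{\Gamma_k>L\}\sum_{u\in I\cap T_k}|Y_u|,$$

and the squares of these bounds sum over $I$ to at most $\Gamma_k^2\mathbf 1\{\Gamma_k>L\}$. This proves (12) again.

The ergodic theorem for the tours now gives $\|\nabla h\|_*^2\le CE^0[\Gamma_0^2\mathbf 1\{\Gamma_0>L\}]$. Let $L\to\infty$. □

**B.2. Proof of Theorem 1.** Geometric ergodicity implies that $\int\pi(dx)\|P^k(x,\cdot)-\pi\|\le Cr^k$ for some $r<1$ (Nummelin and Tuominen [24]). It also implies that $\tau$ has an exponential moment (Hobert et al. [16], applied to $P^m$). We first show that distant lags are negligible, whether or not the CLT holds.

LEMMA 6. *Let $X$ be stationary and geometrically ergodic, with $E_\pi g^2<\infty$. For $N/2<n\le N$, put $\ell=\lfloor j^2/4\rfloor$ and $B=\lceil K'N/j^{10}\rceil$, where $K'$ is fixed. For any bounded deterministic array $a_n(s)$,*

$$\sum_{s=\ell}^Ba_n(s)\gamma_n(s)\to0\qquad\text{with probability 1.}$$

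PROOF. Let $\mathcal F_t=\sigma(X_u:u\le t)$ and $y_t=Y_t\mathbf 1\{Y_t^2\le N\}$. Let $\Omega_j$ be the event that $y_t=Y_t$ and $\|P^\ell(X_{t-\ell},\cdot)-\pi\|\le1/N$ for all $1\le t\le N$. Then

$$\sum_j\Pr(\Omega_j^c)\le\sum_jN\{\Pr(Y_0^2>N)+CNr^\ell\}<\infty.$$

Put $m_t=E[y_t\mid\mathcal F_{t-\ell}]$. Since $|Ey_0|\le EY_0^2/\sqrt N$, on $\Omega_j$ we have

$$|m_t|\le CN^{-1/2},\qquad E[y_t^2\mid\mathcal F_{t-\ell}]\le C. \tag{13}$$

Let $z_t$ be $\mathcal F_{t-\ell}$-measurable with $|z_t|\le N^2$. We claim that on $\Omega_j$, outside an event of probability at most $Cj^3e^{-j^2}$,

$$\Big(\sum_{t=1}^Nz_ty_t\Big)^2\le Cj^4\Big(1+\sum_{t=1}^Nz_t^2(1+y_t^2)\Big). \tag{14}$$

Within each residue class modulo $\ell$, the variables $z_t(y_t-m_t)$ form an MDS. Let $M$ and $V$ be its final sums in the notation of Lemma 1, so that $V\le CN^6$. Apply that lemma with $v=2^i/N$, $0\le i\le Cj$. It gives $M^2\le4j^2(V+1/N)$ except with probability $Cje^{-j^2}$.

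By (13), $V\le C\sum z_t^2(1+y_t^2)$, the sum being over the class. Also $(\sum_tz_tm_t)^2\le C\sum_tz_t^2$. Summing over the $\ell$ classes and using the Cauchy–Schwarz inequality proves (14).

The exceptional probabilities remain summable after a union bound over $O(N^2)$ choices of coefficients. First apply (14), with deterministic coefficients, to each of the sums

$$z_t=\mathbf 1\{t\le n\}\sum_{s=\ell}^Ba_n(s)y_{t-s}\mathbf 1\{s<t\}.$$

This gives $z_t^2\le Cj^4\sum_{s=\ell}^B(1+y_{t-s}^2)$. Then apply (14) with these $z_t$ as coefficients. For large $j$ and all $N/2<n\le N$, we obtain

$$\Big(\sum_{s=\ell}^Ba_n(s)\sum_{t=s+1}^nY_tY_{t-s}\Big)^2\le Cj^8\Sigma_j,\qquad \Sigma_j=\sum_{t=1}^N\sum_{s=\ell}^B(1+y_t^2)(1+y_{t-s}^2).$$

Conditioning on $\mathcal F_{t-\ell}$ shows that each term of $\Sigma_j$ has mean at most $C(1+N^2r^\ell)\le C$. Hence

$$\sum_jj^8N^{-2}E\Sigma_j\le C\sum_jj^{-2}<\infty,$$

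and so $j^8\Sigma_j=o(N^2)$.

It remains to account for centering. Taking $z_t=\mathbf 1\{t\le k\}$ in (14) gives $\max_{k\le N}S_k^2=O(j^4N)$. Therefore, uniformly in $s$,

$$n\gamma_n(s)-\sum_{t=s+1}^nY_tY_{t-s}=-\bar Y_n(S_{n-s}+S_n-S_s)+(n-s)\bar Y_n^2=O(j^4).$$

The total over $s\le B$ is $O(Bj^4)=o(N)$. □

PROOF OF THEOREM 1. Let $\tilde\sigma_n^2$ be the Bartlett estimator with truncation point $\lfloor n^{1/2}\rfloor$. Its window also satisfies (2). For large $n$ we have $\ell\le(\log n)^2$, and $|\gamma_n(s)|\le\gamma_n(0)=O(1)$. By (2), lags with $|s|<\ell$ contribute $o(1)$ to $\hat\sigma_S^2-\tilde\sigma_n^2$. By Lemma 6, so do the remaining lags. Since $\tau$ has an exponential moment, Theorem 2 under (A) and Theorem 3 apply to $\tilde\sigma_n^2$. They give (a) and (b), respectively. □

## APPENDIX C: NECESSITY PROOFS

**C.1. Proof of Theorem 3.** Let $X_1\sim Q$. Let $\tau_k$ be the length of tour $k$ and $H_k$ its largest squared partial sum. The hypotheses give $\tau_k=o(b_k)$ and $\tau_k=O(\sqrt k)$ almost surely. The $H_k$ with even $k$ are i.i.d. with infinite mean, so $\limsup H_k/k=\infty$ almost surely.

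Fix a path with these properties on which also $\bar Y_n\to0$ and $\sum_{i\le k}\tau_i\sim\mu k$. Suppose that $\hat\sigma_S^2\le L$ for all large $n$. For the Bartlett window, (7) has weight $1/(nb_n)$ on intervals of length $b_n$ and zero on all others. Keeping only the intervals that contain $n$ gives

$$\sum_{i=1}^{b_n}U_n(i)^2\le Lnb_n,\qquad U_n(i)=S_n-S_{n-i}-i\bar Y_n.$$

Let $p$ be the last time of tour $k-1$, and let $n=p+d$ with $1\le d\le\tau_k$. For large $k$ we have $d\le b_p/2$ and $b_p\le b_n\le Kb_p$. By averaging, there is $i\le b_p/2$ with $U_p(i)^2+U_n(i+d)^2\le CLn$. Direct calculation gives

$$U_n(i+d)-U_p(i)=\Big(1-\frac{i+d}n\Big)(S_n-S_p-d\bar Y_p).$$

The first factor tends to one and $d\bar Y_p=o(\sqrt k)$. Hence $S_n-S_p=O(\sqrt k)$ uniformly in $d$. This says that $H_k=O(k)$, a contradiction. □

**C.2. Proof of Theorem 5.** The hypotheses imply $b_{2n}\le2Kb_n$, so sufficiency follows from Theorems 2 and 4 under (D).

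Suppose that $b_nn^{-1}\log\log n\not\to0$ but $\hat\sigma_n^2\to1$ almost surely. Put $n=2^j$, $b=b_n$ and $r_j=n/b$. For infinitely many $j$ we have $r_i\le C\log j$ for all $i\le j$. Hence $\sum_je^{-\epsilon r_j}=\infty$ for some $\epsilon>0$.

Choose an interval of length $\lceil b/(4K)\rceil$ that lies in $(n/2,n-b]$ and inside one batch. Let $e_j$ be its indicator, normalized to have Euclidean norm one. Let $\Psi_j$ denote the quadratic form (6), as well as its symmetric bilinear form.

For $s,t$ in this interval we have $3/4\le a_{st}\le C$; for SV this follows from (3). Centering changes $\Psi_j(e_j)$ by $O(r_j^{-2})$. So there is $\delta>0$ with

$$\delta/r_j\le\Psi_j(e_j)\le C/r_j\qquad\text{for large }j.$$

The variables $Z_j=\langle e_j,Y\rangle$ are i.i.d. standard normal, and $Y^\perp=Y-Z_je_j$ is independent of $Z_j$. Both $Y^\perp+Z_je_j$ and $Y^\perp-Z_je_j$ have the law of $Y$. Therefore

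$$\Psi_j(Y^\perp)=\tfrac12\{\Psi_j(Y^\perp+Z_je_j)+\Psi_j(Y^\perp-Z_je_j)\}-Z_j^2\Psi_j(e_j)\to1$$

in probability. Define

$$A_j=\{Z_j^2>\epsilon r_j\},\qquad F_j=A_j\cap\{\Psi_j(Y^\perp)>1-\delta\epsilon/2\}\cap\{Z_j\Psi_j(e_j,Y^\perp)\ge0\}.$$

For large $j$, we have $\Pr(A_j)\ge e^{-\epsilon r_j}$ and, by the symmetry of $Z_j$, $\Pr(F_j)\ge\Pr(A_j)/3$. Thus $\sum\Pr(F_j)=\infty$. For distinct large $i$ and $j$,

$$\Pr(F_i\cap F_j)\le\Pr(A_i)\Pr(A_j)\le9\Pr(F_i)\Pr(F_j).$$

By the lemma of Kochen and Stone [21], infinitely many $F_j$ occur with probability at least $1/9$. On $F_j$ we have $\hat\sigma_n^2>1+\delta\epsilon/2$, a contradiction. □
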